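\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ACF}{\mathrm{ACF}}

\title{Two-sorted nilpotent Lie algebras via the Diamond Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of d'Elb\'ee, M\"uller, Ramsey and Siniora on $c$-nilpotent Lie algebras in two sorts: there is a model companion, it eliminates quantifiers relative to the field, it is $c$-NIP over algebraically closed fields, and it is NSOP$_4$ over NSOP$_1$ fields. One application of the Diamond Lemma supplies all the amalgamation, and no independence relation is used. The proof only needs the field to be NSOP$_4$, which answers a question of those authors. We also correct the language required for quantifier elimination.
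\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macintyre and Saracino found that nilpotent Lie algebras over a fixed infinite field have no model companion in the one-sorted language (see the introduction of \cite{DMRS2}). D'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS2} obtained one in a language with a sort for the field and predicates for a Lazard series $(P_k)$, and they located it in the neostability hierarchy. We reprove their main results in the following form. Here $c\geq 1$, and $T^\dagger$ is any theory of fields, possibly with extra structure.

\begin{thm}\label{main}
There is a two-sorted theory $T^+$ of $c$-nilpotent Lazard Lie algebras over models of $T^\dagger$ with the following properties. Write $T$ for $T^+$ when $T^\dagger=\ACF$.
\begin{enumerate}
\item $T^+$ is the model companion relative to the field: each such algebra extends to a model of $T^+$ with the same field, and an extension of models of $T^+$ is elementary as soon as it is elementary on the field. The theory $T$ is the model companion of the theory of such algebras over arbitrary fields.
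\item In the language with coordinate functions for the quotients $V/P_k$, the theory $T^+$ eliminates quantifiers relative to the field sort.
\item $T$ is $c$-dependent and, if $c\geq2$, it is $(c-1)$-independent.
\item $T^+$ is NSOP$_4$ if and only if $T^\dagger$ is NSOP$_4$. In particular, $T^+$ is NSOP$_4$ when $T^\dagger$ is NSOP$_1$.
\end{enumerate}
\end{thm}

Part (1) holds in the original language of \cite{DMRS2}. Part (2) is asserted there with coordinate functions for $V$ alone, but Remark \ref{rem:language} shows that this is not enough when $c\geq 2$. Part (4) answers \cite[Question 4.27(1)]{DMRS2}. The side results of \cite{DMRS2} on algebraic closure, independence relations and NFOP$_2$ are not needed, and we do not revisit them.

The algebraic input to \cite{DMRS2} is the free amalgam of \cite{DMRS1}, built by a long induction that follows Maier and Baudisch. The same authors have since simplified the construction \cite{DMRS3}: they take Shirshov's basis of an amalgamated product of Lie algebras \cite{Shi}, check that rewriting does not lower levels, and truncate. We also rewrite and truncate, but with associative words, where the statement about levels is immediate. We also allow the alphabet to be \emph{partially} ordered, a device known from partially commutative monoids \cite{Otto}. The resulting Lemma \ref{glue} glues two algebras over a subalgebra, and it equally glues four algebras arranged in a square. The latter is a Lie analogue of the Gersten--Stallings theorem on non-positively curved polygons of groups \cite{Sta}.

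The square is what shortens the proof of NSOP$_4$. In \cite{DMRS2}, the method of Patel and Conant \cite{Con} is adapted by combining free amalgamation with Kim-independence in the field, through weak forms of transitivity and of the independence theorem. Here we close a $4$-cycle in the field, twist the Lie algebra by the four corresponding field automorphisms, and glue the four copies.

Finally, $c$-dependence is deduced in \cite{DMRS2} from the Composition Lemma of Chernikov and Hempel \cite{CH}, which now has a second proof by Chernikov and He \cite{CHe}. We replace it by a linear projection and the zero-pattern count of R\'onyai, Babai and Ganapathy \cite{RBG}. In characteristic zero, a related reduction to the field composed with $c$-ary functions is due to Walsberg \cite[Theorem A]{Wal}.

No result of \cite{DMRS1,DMRS2,DMRS3} is used below. Beyond basic model theory, we rely on the Poincar\'e--Birkhoff--Witt theorem, the Diamond Lemma and the Keisler--Shelah theorem.

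\section{Nilpotent Lie algebras in two sorts}

\subsection{Lazard Lie algebras}

A \emph{Lazard Lie algebra} (LLA) over a field $K$ is a Lie algebra $L$ with subspaces
\[
L=P_1\supseteq P_2\supseteq\dots\supseteq P_{c+1}=0,\qquad [P_i,P_j]\subseteq P_{i+j},
\]
where $P_k=0$ for $k>c$. Subalgebras carry the induced series, and embeddings preserve and reflect each $P_k$. A finitely generated LLA is finite-dimensional, since it is spanned by the Lie monomials of length at most $c$ in its generators.

The \emph{level} $\lev(v)$ of $v\neq0$ is the largest $k$ with $v\in P_k$. A family of nonzero vectors is \emph{adapted} if, for each $k$, its members of level $k$ are linearly independent modulo $P_{k+1}$. By completing a basis of each $P_k/P_{k+1}$, we can extend any adapted family to an adapted basis (a Malcev basis, in the terminology of \cite{DMRS3}). The members of level at least $k$ in an adapted basis span $P_k$.

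\subsection{Amalgamation}

We use the following case of the Diamond Lemma.

\begin{fact}[{\cite[Theorem 1.2]{Ber}}]\label{diamond}
Let $K\langle X\rangle$ be a free associative algebra, with a well-order on words that is compatible with concatenation. Suppose that for certain two-letter words $yx$ we are given a rule $yx\to f_{yx}$, where $f_{yx}$ is a linear combination of smaller words. Suppose that, whenever $zy$ and $yx$ both have rules, $f_{zy}x$ and $zf_{yx}$ can be rewritten to a common value. Then the \emph{reduced} words, those to which no rule applies, form a basis of the quotient of $K\langle X\rangle$ by the ideal generated by the elements $yx-f_{yx}$.
\end{fact}

We write $KX$ for the vector space with basis $X$.

\begin{lem}\label{glue}
Let $(X,<)$ be a well-founded partial order with a function $\lev:X\to\{1,\dots,c\}$. Let $(X_s)_s$ be a family of chains such that every chain of $X$ lies in some $X_s$. Suppose that each $KX_s$ carries an LLA structure $L_s$ in which $X_s$ is adapted, with the given levels, and that $L_s$ and $L_t$ assign the same bracket to any two elements of $X_s\cap X_t$.

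Then there is an LLA $L\supseteq KX$ having every $L_s$ as a subalgebra. Moreover, if $e\in X\setminus X_s$ is incomparable with every element of $X_s$, then for $v\in L_s$,
\[
[v,e]=0\iff v\in P_{c+1-\lev(e)}.
\]
\end{lem}

\begin{proof}
In $K\langle X\rangle$, consider the rules
\[
yx\to xy+[y,x]\qquad(x<y),
\]
with the bracket computed in any $L_s$ containing $x$ and $y$. Extend $<$ to a well-order of $X$, and order words by length and then lexicographically. Each rule replaces a word by smaller ones, so rewriting terminates.

If $zy$ and $yx$ both have rules, then $x<y<z$, so these letters lie in a single $X_s$. Rewriting $zyx$ only produces words in $X_s$, and it does not change the image in the universal enveloping algebra of $L_s$. Since $X_s$ is a chain, its reduced words are the ordered monomials, which are linearly independent in that algebra by the Poincar\'e--Birkhoff--Witt theorem. So all complete rewritings of $zyx$ agree. By Fact \ref{diamond}, the reduced words form a basis of the quotient algebra $U$.

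Let the level of a word be the sum of the levels of its letters, and let $U_k$ be the span of the reduced words of level at least $k$. No rule lowers the level, so $U_jU_k\subseteq U_{j+k}$. Hence $L=U_1/U_{c+1}$ is an LLA under the commutator, with $P_k=U_k/U_{c+1}$. The nonempty reduced words of level at most $c$ form an adapted basis of $L$. This basis contains $X$, and the commutator extends the bracket of each $L_s$.

For the last claim, write $v=\sum_{x\in X_s}\lambda_xx$, so that $[v,e]=\sum\lambda_x(xe-ex)$. The words $xe$ and $ex$ are reduced and pairwise distinct. Thus the sum vanishes in $L$ exactly when $\lambda_x=0$ for all $x$ with $\lev(x)+\lev(e)\leq c$.
\end{proof}

\begin{cor}\label{AP}
LLAs over $K$ have the amalgamation property.
\end{cor}

\begin{proof}
Given $C\subseteq A,B$, extend an adapted basis $X_C$ of $C$ to adapted bases $X_C\sqcup X_A$ and $X_C\sqcup X_B$ of $A$ and $B$. Well-order each of the three sets, put $X_C$ below the other two, and leave $X_A$ and $X_B$ incomparable. Now apply Lemma \ref{glue}.
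\end{proof}

\begin{cor}\label{square}
Let $E$, $X^i$, $Y^i$ $(i\in\mathbb Z/4\mathbb Z)$ be disjoint sets whose elements are assigned levels. Let $L_i$ be an LLA over $K$ with adapted basis $E\cup X^i\cup Y^i\cup X^{i+1}$, with these levels. Suppose that $L_i$ and $L_{i+1}$ assign the same bracket to any two elements of $E\cup X^{i+1}$. Then $L_0,\dots,L_3$ are subalgebras of a common LLA.
\end{cor}

\begin{proof}
Well-order each of the nine sets, put $E$ below the others, and declare
\[
X^0<Y^0<X^1,\quad X^2<Y^1<X^1,\quad X^2<Y^2<X^3,\quad X^0<Y^3<X^3.
\]
A chain meets at most one of $X^0,X^2$, at most one of $X^1,X^3$, and at most one $Y^i$. If it meets $Y^i$, it avoids $X^{i+2}$ and $X^{i+3}$. So every chain lies in one of the four bases. The bases of $L_i$ and $L_{i+2}$ share only $E$, where both brackets agree with that of $L_{i+1}$. Thus Lemma \ref{glue} applies.
\end{proof}

\subsection{The language}

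The language $\LL$ of \cite{DMRS2} has a sort $K$ with the ring operations, a sort $V$ with $0,+,-,[\cdot,\cdot]$ and $P_1,\dots,P_{c+1}$, and scalar multiplication $K\times V\to V$. It also has predicates $\theta_n$ for linear independence of $n$ vectors, and \emph{coordinate functions} $\pi_{n,i}:V^{n+1}\to K$. The value $\pi_{n,i}(v_1,\dots,v_n,w)$ is the coefficient of $v_i$ in $w$ if the $v_j$ are independent and $w$ is in their span, and is $0$ otherwise. The theory $T_0$ says that $K$ is a field, that $V$ is an LLA over $K$, and that $\theta_n$ and $\pi_{n,i}$ have these meanings.

Let $\LL^\dagger$ be the language of $T^\dagger$. Placing it on the field sort gives a language $\LL^+$ and a theory $T_0^+=T_0\cup T^\dagger$. We obtain $\LL^*$ from $\LL^+$ by adding functions $\pi^k_{n,i}$, for $2\leq k\leq c+1$, defined like $\pi_{n,i}$ but computed in $V/P_k$. This expansion by definitions changes the embeddings but not the definable sets. Enlarging $V$ to a bigger LLA over the same field is an embedding in both languages. So is extension of scalars to an $\LL^\dagger$-extension $K'$ of $K$, where $K'\otimes_KV$ has the series $(K'\otimes_KP_k)_k$.

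\section{The model companion and quantifier elimination}

\subsection{Axioms}

\begin{defn}
The theory $T^+$ consists of $T_0^+$ together with the following condition.
\begin{itemize}
\item[(Ext)] If $A\subseteq B$ are finite-dimensional LLAs over $K$, then every embedding $A\to V$ extends to an embedding $B\to V$.
\end{itemize}
\end{defn}

This is a first-order scheme. Indeed, fix $0\leq n\leq m$ and levels $d_1,\dots,d_m$, and consider pairs $A\subseteq B$ where $B$ has an adapted basis of these levels whose first $n$ members span $A$. The possible structure constants $\gamma=(\gamma_{ijl})$ are cut out by polynomial equations: the Lie axioms, and $\gamma_{ijl}=0$ whenever $d_l<d_i+d_j$ or $i,j\leq n<l$. The axiom says that, for every such $\gamma$, each adapted $n$-tuple with the prescribed levels and brackets extends to an adapted $m$-tuple with the prescribed levels and brackets. This is the scheme of \cite[Section 3.1]{DMRS2}, with the levels recorded.

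\begin{lem}\label{exists}
Every model of $T_0^+$ extends to a model of $T^+$ with the same field.
\end{lem}

\begin{proof}
Up to isomorphism, the instances of (Ext) over a given LLA form a set. Solve them one after another by Corollary \ref{AP}, taking unions at limit stages. Repeat this $\omega$ times and take the union.
\end{proof}

\begin{lem}\label{bf}
Let $M,M'\models T^+$ and let $\sigma:K(M)\to K(M')$ be an $\LL^\dagger$-isomorphism. If $f$ is a $\sigma$-semilinear isomorphism between subalgebras of $V(M)$ and $V(M')$, then $\sigma\cup f$ is elementary.
\end{lem}

\begin{proof}
Identify the two fields via $\sigma$. A formula has finitely many parameters, so we may assume that the subalgebras are finite-dimensional. Consider all maps $\mathrm{id}_K\cup g$, where $g$ is an isomorphism between finite-dimensional subalgebras. They are isomorphisms between substructures. Adjoining a vector to the domain or the range of $g$ generates another finite-dimensional subalgebra, so by (Ext) these maps form a back-and-forth system. Hence they are elementary.
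\end{proof}

\subsection{Reduction to the field sort}

Given vectors $u_1,\dots,u_r$, let $J$ be the set of $j$ such that $u_j$ is not in the span of its predecessors. The \emph{coordinate matrix} of $\bar u$ is the $r\times r$ matrix whose $j$th column lists the coordinates of $u_j$ with respect to $(u_i)_{i\in J}$, with zeros in the rows outside $J$. It depends only on the space of linear relations among the $u_j$, and this space is its kernel.

For a finite tuple $\bar y$ of vector variables, let $m_1,\dots,m_r$ list the Lie monomials in $\bar y$ of length at most $c$. For a tuple $\bar w$ of vectors and $2\leq k\leq c+1$, let $Z_k(\bar w)$ be the coordinate matrix of $m_1(\bar w),\dots,m_r(\bar w)$ in $V/P_k$. Thus
\[
\ker Z_k(\bar w)=\Big\{\lambda\in K^r:\sum_j\lambda_jm_j(\bar w)\in P_k\Big\}.
\]
The map $Z=(Z_2,\dots,Z_{c+1})$ is definable without parameters.

\begin{thm}\label{QE}
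Modulo $T^+$, every formula $\varphi(\bar x,\bar y)$, with scalar variables $\bar x$ and vector variables $\bar y$, is equivalent to $\psi(\bar x,Z(\bar y))$ for some $\LL^\dagger$-formula $\psi$.
\end{thm}

\begin{proof}
Formulas of the latter form are closed under Boolean combinations. By compactness, it is enough to show that tuples $(\bar\alpha,\bar w)$ and $(\bar\alpha',\bar w')$, in models $M$ and $M'$, have the same type if they agree on all such formulas.

The Keisler--Shelah theorem \cite{Sh71} says that elementarily equivalent structures have isomorphic ultrapowers. So, after passing to ultrapowers of $M$ and $M'$, there is an $\LL^\dagger$-isomorphism $\sigma:K(M)\to K(M')$ taking $(\bar\alpha,Z(\bar w))$ to $(\bar\alpha',Z(\bar w'))$. It takes $\ker Z_k(\bar w)$ onto $\ker Z_k(\bar w')$ for each $k$. Hence
\[
\sum_j\lambda_jm_j(\bar w)\longmapsto\sum_j\sigma(\lambda_j)m_j(\bar w')
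\]
is a well-defined $\sigma$-semilinear bijection between the subalgebras generated by $\bar w$ and $\bar w'$, and it preserves and reflects each $P_k$. It preserves brackets, since each $[m_i,m_j]$ is either on the list or identically zero. Lemma \ref{bf} finishes the proof.
\end{proof}

\begin{cor}\label{relQE}
Modulo $T^+$, every formula is a Boolean combination of quantifier-free $\LL^*$-formulas and of $\LL^\dagger$-formulas applied to $\LL^*$-terms. If $T^\dagger$ eliminates quantifiers, then so does $T^+$ in $\LL^*$. The completions of $T^+$ are given by the completions of $T^\dagger$.
\end{cor}

\begin{proof}
Vectors $u_1,\dots,u_n$ are independent modulo $P_k$ if and only if $\pi^k_{n,1}(\bar u,u_1)=1$. So the sets $J$ occurring in the definition of $Z(\bar y)$ are determined by a finite quantifier-free case distinction, and in each case the entries of $Z(\bar y)$ are terms. Now apply Theorem \ref{QE}. For the last claim, apply it to sentences.
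\end{proof}

\begin{cor}\label{companion}
If $M\subseteq M'$ is an $\LL^+$-extension of models of $T^+$ and $K(M)\preceq K(M')$, then $M\preceq M'$. Consequently, $T^+$ is the model companion of $T_0^+$ when $T^\dagger$ is model complete, and $T$ is the model companion of $T_0$. In $\LL^*$, the theory $T$ is the model completion of $T_0$.
\end{cor}

\begin{proof}
By Theorem \ref{QE}, it suffices to show that $Z$ takes the same values in $M$ and $M'$. A linear relation modulo $P_k$ in $M$ persists in $M'$. So we need only check that vectors $u_1,\dots,u_n$ that are independent modulo $P_k$ in $M$ remain so in $M'$. For $k=c+1$ this is preservation of $\theta_n$.

For $2\leq k\leq c$, let $A$ be the subalgebra generated by $\bar u$. Apply Lemma \ref{glue} to a totally ordered adapted basis of $A$ and one further, incomparable letter $e$ of level $c+1-k$. The brackets $[u_i,e]$ are then linearly independent. By (Ext), applied to the subalgebra generated by $A$ and $e$, we may take $e\in V(M)$. These brackets remain independent in $M'$, by $\theta_n$. As $[P_k,e]=0$ in $M'$, the $u_i$ are independent modulo $P_k$ there.

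The other claims follow from Lemma \ref{exists} and Corollary \ref{relQE}, after extending scalars to an algebraic closure in the case of $T_0$.
\end{proof}

This proves parts (1) and (2) of Theorem \ref{main}.

\begin{rem}\label{rem:language}
For $c\geq2$, the model companion does not eliminate quantifiers in $\LL$, contrary to \cite[Lemma 3.2]{DMRS2}. In a model of $T$, take a scalar $\alpha$ outside the prime field $F$, and an adapted triple $e_1,e_2,e_3$ of commuting vectors of levels $1,1,2$. Each of the pairs
\[
(e_1,e_2),\qquad(e_1,\alpha e_1+e_3)
\]
commutes, is linearly independent, and has no nontrivial $F$-linear combination in $P_2$. Each therefore generates an $\LL$-substructure $(F,F^2)$ with zero bracket and $P_2=0$, so they have the same quantifier-free $\LL$-type. But only the second satisfies $\exists x\,P_2(y_2-xy_1)$. The point is that $\LL$-substructures need not control the $P_k$ after scalars are extended.
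\end{rem}

\begin{rem}
The Fra\"iss\'e limit of the finite LLAs over $\mathbb F_p$ satisfies (Ext), and this scheme does not depend on the field. By {\L}o\'s's theorem, a nonprincipal ultraproduct of these limits over the primes is a model of $T^+$ with a pseudo-finite field. This recovers \cite[Theorem 3.8]{DMRS2}.
\end{rem}

\section{Neostability}

Properties of an incomplete theory are understood to hold in each completion.

\subsection{NIP$_c$}

Write $[N]=\{1,\dots,N\}$. A theory is \emph{$d$-independent} if there is a formula $\varphi(z_0;z_1,\dots,z_d)$ such that, for every $N$, there are tuples $b^j_i$ ($j\in[d]$, $i\in[N]$) and $a_S$ ($S\subseteq[N]^d$) with
\[
\models\varphi(a_S;b_s)\iff s\in S,\qquad\text{where } b_s=(b^1_{s_1},\dots,b^d_{s_d})\text{ for }s\in[N]^d.
\]
Otherwise it is \emph{$d$-dependent}, or $d$-NIP. We include the proof of the following bound from \cite{RBG}.

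\begin{fact}\label{zero}
Let $f_1,\dots,f_t\in K[x_1,\dots,x_n]$ have degree at most $D$. As $\xi$ ranges over $K^n$, the \emph{zero pattern} $\{i:f_i(\xi)=0\}$ takes at most $(tD+1)^n$ values.
\end{fact}

\begin{proof}
Pick one point $\xi$ for each pattern, and let $g_\xi$ be the product of the $f_i$ that do not vanish at $\xi$. Then $g_\xi(\eta)\neq0$ exactly when the pattern of $\eta$ is contained in that of $\xi$. Ordered by size of pattern, the matrix $(g_\xi(\eta))$ is triangular with nonzero diagonal. So the $g_\xi$ are linearly independent polynomials of degree at most $tD$.
\end{proof}

\begin{thm}\label{NIP}
The theory $T$ is $c$-dependent and, if $c\geq2$, it is $(c-1)$-independent.
\end{thm}

\begin{proof}
Fix $\varphi(z_0;z_1,\dots,z_c)$, and let $m_1,\dots,m_r$ be the monomials in all its vector variables. The coordinate matrix of the columns of an $r\times r$ matrix $H$ is definable from $H$ in the field, and depends only on $\ker H$. By Theorem \ref{QE} and quantifier elimination in $\ACF$, there is therefore a quantifier-free ring formula $\chi$ such that, for scalars $\bar\alpha$ and vectors $\bar w$,
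\[
\varphi(\bar\alpha,\bar w)\iff\chi(\bar\alpha,H_2,\dots,H_{c+1})
\]
whenever $\ker H_k=\ker Z_k(\bar w)$ for all $k$. Say $\chi$ is a Boolean combination of $q$ equations of degree at most $D$.

Suppose that $a_S$ and $b^j_i$ witness $c$-independence for some $N$. For each of the finitely many pairs $(S,s)$, the vectors $m_j(a_S,b_s)$ span a subspace of $V/P_k$ of dimension at most $r$. There is one linear map $\ell_k:V/P_k\to K^r$ that is injective on all these subspaces. Indeed, for maps defined on their sum, injectivity on each is a nonempty Zariski-open condition, and $K$ is infinite. So, when evaluating $\varphi(a_S;b_s)$, we may take $H_k$ to have columns $\ell_k(m_j(a_S,b_s))$.

A monomial with no variable from $z_0$ gives columns that do not depend on $S$. A monomial with a variable from $z_0$ has length at most $c$, so it depends on at most $c-1$ coordinates of $s$. Introduce $r$ unknowns for each $k$, each monomial of the second kind, and each choice of those coordinates of $s$. Add unknowns for the scalars in $z_0$. This makes
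\[
n\leq|z_0|+cr^2N^{c-1}
\]
unknowns, and each $S$ determines a point $\xi_S\in K^n$. As $s$ varies, the equations in $\chi$ become $qN^c$ polynomials in these unknowns, of degree at most $D$, which do not depend on $S$. Their zero pattern at $\xi_S$ determines $S$. By Fact \ref{zero},
\[
2^{N^c}\leq(qDN^c+1)^n=2^{O(N^{c-1}\log N)},
\]
which fails for large $N$.

For the second claim, take letters $a_S$ ($S\subseteq[N]^{c-1}$) and $b^j_i$ ($j\in[c-1]$, $i\in[N]$). In the associative algebra spanned by the nonempty words, set to zero all words of length greater than $c$, all words with some $a_S$ after the first position, and the words $a_Sb^1_{s_1}\cdots b^{c-1}_{s_{c-1}}$ with $s\notin S$. These words span an ideal. Filtered by length, the quotient is a finite-dimensional LLA under the commutator, so it embeds in $V$ by (Ext). In it,
\[
[\cdots[[a_S,b^1_{s_1}],b^2_{s_2}],\dots,b^{c-1}_{s_{c-1}}]=a_Sb^1_{s_1}\cdots b^{c-1}_{s_{c-1}},
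\]
which is nonzero exactly when $s\in S$.
\end{proof}

\subsection{NSOP$_4$}

A theory is \emph{NSOP$_4$} if, for every indiscernible sequence $(a_i)$ of possibly infinite tuples, with $p=\tp(a_0,a_1)$, the set
\[
p(x_0,x_1)\cup p(x_1,x_2)\cup p(x_2,x_3)\cup p(x_3,x_0)
\]
is consistent. By Ramsey's theorem and compactness, this agrees with the definition by formulas in \cite{Sh96}. Every NSOP$_1$ theory is NSOP$_4$ \cite{Sh96,DS}, so the next theorem completes the proof of Theorem \ref{main}.

\begin{thm}\label{NSOP}
The theory $T^+$ is NSOP$_4$ if and only if $T^\dagger$ is NSOP$_4$.
\end{thm}

\begin{proof}
The forward direction holds because $T^\dagger$ is the theory of a sort. For the converse, work in a monster model $\M=(\K,\V)$ of $T^+$, and let $(a_i)$ and $p$ be as above.

We may assume that the sequence has order type $\omega+\omega$ and is indiscernible in a Skolem expansion of a small model. Let $M$ be the Skolem hull of $(a_i)_{i<\omega}$, and let $M_j$ be that of $Ma_{\omega+j}$. Substituting $a_{\omega+j}$ for $a_\omega$ in Skolem terms gives isomorphisms $h_j:M_0\to M_j$ over $M$, and the enumerated models $h_j(M_0)$ form an indiscernible sequence. Put $h=h_1$. Note that $\tp(M_0/M_1)$ is finitely satisfiable in $M$: in any one formula, $a_\omega$ can be replaced by $a_i$ for a large finite $i$.

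\medskip
\textbf{Step 1}: A basis of $\V$.

Choose an adapted basis $E$ of $V(M)$ over $K(M)$, and extend it to an adapted basis $E\sqcup X$ of $V(M_0)$ over $K(M_0)$. By elementarity, both $E\cup X$ and $E\cup h(X)$ are adapted in $\V$. We claim that $E$, $X$ and $h(X)$ together form an adapted family.

Otherwise, there is a nontrivial relation modulo $P_{k+1}$ among its members of level $k$, and this must involve some $h(x)$ with $x\in X$. So
\[
h(x)\in P_{k+1}+\operatorname{span}_{\K}(\bar v,\bar u),
\]
where $\bar v$ consists of other members of $E\cup h(X)$ of level $k$, and $\bar u$ comes from $P_k(M_0)$. By finite satisfiability, we may replace $\bar u$ by a tuple from $P_k(M)$. Modulo $P_{k+1}$, that tuple is in the span of the members of $E$ of level $k$. This contradicts the fact that $E\cup h(X)$ is adapted.

We can therefore choose $Y$ so that $E\sqcup X\sqcup Y\sqcup h(X)$ is an adapted basis of $\V$.

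\medskip
\textbf{Step 2}: A cycle in the field.

Let $\alpha$ enumerate $K(M_0)$. The sequence $(h_j(\alpha))_j$ is indiscernible and $T^\dagger$ is NSOP$_4$. So there are tuples $\alpha^i$ in $\K$, for $i\in\mathbb Z/4\mathbb Z$, such that $(\alpha^i,\alpha^{i+1})$ has the same $\LL^\dagger$-type as $(\alpha,h(\alpha))$. By Theorem \ref{QE}, these pairs have the same type in $\M$. Hence there are $\LL^\dagger$-automorphisms $\sigma_i$ of $\K$ taking $(\alpha,h(\alpha))$ to $(\alpha^i,\alpha^{i+1})$. In particular,
\[
\sigma_i\circ h=\sigma_{i+1}\quad\text{on }K(M_0).
\]

\medskip
\textbf{Step 3}: A cycle in the Lie algebra.

Take disjoint copies $X^i=\{x^i:x\in X\}$ and $Y^i=\{y^i:y\in Y\}$, for $i\in\mathbb Z/4\mathbb Z$, keeping the levels. Let $f_i$ be the $\sigma_i$-semilinear bijection from $\V$ to the $\K$-vector space with basis $E\cup X^i\cup Y^i\cup X^{i+1}$ given by
\[
e\mapsto e,\qquad x\mapsto x^i,\qquad y\mapsto y^i,\qquad h(x)\mapsto x^{i+1}.
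\]
Transporting the bracket and the series along $f_i$ makes this space an LLA $L_i$ over $\K$, in which the basis is adapted.

On $V(M_0)$, the maps $f_i\circ h$ and $f_{i+1}$ are both $\sigma_{i+1}$-semilinear over $K(M_0)$, by Step 2. They agree on $E\cup X$, so
\[
f_i\circ h=f_{i+1}\quad\text{on }V(M_0).
\]
This one map is a homomorphism into both $L_i$ and $L_{i+1}$, and its image contains $E\cup X^{i+1}$. So the two algebras assign the same brackets on that set. By Corollary \ref{square} and Lemma \ref{exists}, all four $L_i$ are subalgebras of a model $\M'$ of $T^+$ with field $\K$.

By Lemma \ref{bf}, each $g_i=\sigma_i\cup f_i$ is an elementary embedding $\M\to\M'$. We have arranged that $g_i\circ h=g_{i+1}$ on $M_0$. Setting $b_i=g_i(a_\omega)$, we get
\[
(b_i,b_{i+1})=g_i(a_\omega,a_{\omega+1})\models p\qquad\text{for all }i\in\mathbb Z/4\mathbb Z.\qedhere
\]
\end{proof}

\begin{rem}
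Theories with symmetric Conant-independence are NSOP$_4$ \cite{Mut}, and so are theories of curve-excluding fields \cite{JY}. Hence Theorem \ref{NSOP} gives a positive answer to all three parts of \cite[Question 4.27]{DMRS2}.
\end{rem}

\end{document}
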